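\documentclass[10pt,a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HS}{\mathscr H}
\newcommand{\GS}{\mathscr G}
\newcommand{\Sob}{\mathsf H}
\newcommand{\Lt}{\mathsf L_2}
\newcommand{\Cc}{\mathsf C^\infty_{\mathrm c}}
\newcommand{\HD}{H^{\mathrm D}}
\newcommand{\qf}[1]{\mathfrak{#1}}
\newcommand{\hid}{\sigma_{\mathrm{hid}}}
\newcommand{\ess}{\sigma_{\mathrm{ess}}}
\newcommand{\disc}{\sigma_{\mathrm{disc}}}
\newcommand{\dd}{\,\mathrm d}
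\newcommand{\im}{\mathrm i}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Spectral relations for boundary pairs at all real energies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Post proved that $\lambda$ is in the spectrum of the Neumann operator
  of a boundary pair iff $0$ is in the spectrum of the
  Dirichlet-to-Neumann operator $\Lambda(\lambda)$, assuming that the
  pair is elliptically regular and that $\lambda$ is not in the
  Dirichlet spectrum.

  For abstract boundary pairs, we replace the two assumptions by a
  single weaker one. It is necessary and sufficient for
  $\Lambda(\lambda)$ to be self-adjoint with the spectral relation
  valid for all Robin-type conditions. Isolated points and the discrete
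  and essential spectrum are covered without Post's additional
  positivity assumption.

  For the Laplacian on Euclidean domains we remove both assumptions
  altogether. The spectral relation holds for every $\lambda\ne0$ and
  every locally Lipschitz open set in $\R^d$ with bounded trace map,
  whatever its geometry at infinity. At $\lambda=0$ it holds for all
  such sets iff $d\le4$. On Riemannian manifolds the corresponding
  statement is false.
\end{abstract}

\tableofcontents

%----------------------------------------------------------------------
\section{Introduction}
%----------------------------------------------------------------------

This article is about the following question: does the
Dirichlet-to-Neumann map at \emph{one} energy $\lambda$ tell us whether
$\lambda$ belongs to the Neumann spectrum? We are mainly interested in
energies inside the Dirichlet spectrum and in problems without elliptic
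regularity.

\subsection{The basic example}
\label{sec:basic}

Let $\emptyset\ne X\subsetneq\R^d$ be open and \emph{locally
Lipschitz}: near each boundary point, $X$ is the region on one side of
a Lipschitz graph. No uniformity of the charts is required, and $X$ may
be unbounded or disconnected. Let $\mu$ be the surface measure on
$\partial X$ and $\nu$ the outward normal. We set
\begin{equation*}
  \HS=\Lt(X),\quad \HS^1=\Sob^1(X),\quad \qf h(u)=\|\nabla u\|^2,\quad
  \GS=\Lt(\partial X,\mu),\quad \Gamma u=u|_{\partial X}.
\end{equation*}
We call $X$ \emph{admissible} if $\Gamma\colon\HS^1\to\GS$ is bounded.
The operator $H$ associated with $\qf h$ is the Neumann Laplacian.

For any $z\in\C$, the Cauchy data $(u|_{\partial X},\partial_\nu u)$ of
the $\Sob^1$-solutions of $-\Delta u=zu$ form the
\emph{Dirichlet-to-Neumann relation}
\begin{equation}
  \label{eq:dtn}
  \Lambda(z):=\bigl\{(\Gamma u,g)\in\GS\times\GS \bigm|
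  u\in\HS^1,\ \qf h(u,v)-z\langle u,v\rangle=\langle g,\Gamma v\rangle
  \ \ \forall v\in\HS^1\bigr\}.
\end{equation}
Outside the Dirichlet spectrum, this is the graph of the usual
Dirichlet-to-Neumann operator. Spectra of linear relations are recalled
in Section~\ref{sec:prelim}. We say that the \emph{spectral relations
hold at $\lambda$} if $\dim\ker(H-\lambda)=\dim\ker\Lambda(\lambda)$
and
\begin{equation}
  \label{eq:rel}
  \lambda\in\sigma_\bullet(H)
  \quad\Longleftrightarrow\quad
  0\in\sigma_\bullet(\Lambda(\lambda))
  \qquad\text{for each }
  \sigma_\bullet\in\{\sigma,\sigma_{\mathrm p},\disc,\ess\}.
\end{equation}
Our first main result is:

\begin{theorem}
  \label{thm:euclid}
  Let $X\subset\R^d$ be admissible. Then the spectral relations hold at
  every $\lambda\in\C\setminus\{0\}$. If $d\le4$, they also hold at
  $\lambda=0$. If $d\ge5$, they fail at $\lambda=0$ for the exterior of
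  a ball.
\end{theorem}

In particular, a real number $\lambda\ne0$ lies in the resolvent set of
the Neumann Laplacian iff the problem $-\Delta u=\lambda u$,
$\partial_\nu u=g$ has a solution in $\Sob^1(X)$ for each
$g\in\Lt(\partial X)$. The only hypothesis on $X$, the boundedness of
the trace, is necessary (Remark~\ref{rem:trace}).

\subsection{The abstract result}

Let $\qf h\ge0$ be a closed, densely defined form in a Hilbert space
$\HS$, with domain $\HS^1$ normed by $\|u\|_1^2=\qf h(u)+\|u\|^2$. A
\emph{boundary pair} in the sense of Post~\cite{P} consists of a Hilbert
space $\GS$ and a bounded map $\Gamma\colon\HS^1\to\GS$ with dense
range whose kernel is dense in $\HS$. The forms $\qf h$ and
$\qf h|_{\ker\Gamma}$ define the \emph{Neumann operator} $H$ and the
\emph{Dirichlet operator} $\HD$. We define $\Lambda(z)$
by~\eqref{eq:dtn}; for $z\notin\sigma(\HD)$ it is the operator
of~\cite[Sec.~2.4]{P}.

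Let $S\varphi$ be the element of least $\HS^1$-norm with boundary value
$\varphi\in\ran\Gamma$. The pair is \emph{elliptically regular} if
$\|S\varphi\|_\HS\le C\|\varphi\|_\GS$, and \emph{positive} if
$\|S\varphi\|_\HS\ge c\|\varphi\|_\GS$ with $c>0$. The main theorem
of~\cite{P} (Secs.~1.2 and~4.3 there) provides a Krein-type resolvent
formula and the equivalence
$\lambda\in\sigma(H)\Leftrightarrow0\in\sigma(\Lambda(\lambda))$ for
elliptically regular pairs and $\lambda\notin\sigma(\HD)$. For pairs
which are also positive, it is extended there to isolated points and to
$\disc$ and $\ess$. Some hypothesis is needed, as the Jacobi operator
examples of~\cite[Sec.~6.2]{P} show.

The obstruction turns out to be the existence of approximate
eigenfunctions which the boundary does not see. Let
$\breve H\colon\HS^1\to\HS^{-1}$ be the weak operator
$u\mapsto\qf h(u,\cdot)$.

\begin{definition}
  A real number $\lambda$ belongs to the \emph{hidden spectrum} $\hid$
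  if there are $u_n\in\HS^1$ with
  \begin{equation}
    \label{eq:hidden}
    \|u_n\|_1=1,\qquad \|(\breve H-\lambda)u_n\|_{-1}\to0,\qquad
    \|\Gamma u_n\|\to0 .
  \end{equation}
\end{definition}

For a bounded operator $L\ge0$ in $\GS$, let $H_L$ be the
\emph{Robin-type operator} associated with
$\qf h_L(u)=\qf h(u)+\langle L\Gamma u,\Gamma u\rangle$. Its
Dirichlet-to-Neumann relation is $\Lambda(z)+L$. Our second main result
is:

\begin{theorem}
  \label{thm:abstract}
  Let $(\Gamma,\GS)$ be any boundary pair and let $\lambda\in\R$.
  \begin{enumerate}
  \item If $\lambda\notin\hid$, then $\Lambda(\lambda)$ is self-adjoint
    and the spectral relations hold at $\lambda$. Moreover, $\lambda$
    is an isolated point of $\sigma(H)$ iff $0$ is an isolated point of
    $\sigma(\Lambda(\lambda))$.
  \item We have $\lambda\notin\hid$ if and only if $\Lambda(\lambda)$
    is self-adjoint and
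    \begin{equation*}
      \lambda\in\sigma(H_L)\ \Longleftrightarrow\
      0\in\sigma(\Lambda(\lambda)+L)
      \qquad\text{for all bounded $L\ge0$.}
    \end{equation*}
  \item If $\|(H_a+1)^{-1}-(\HD+1)^{-1}\|\to0$ as the constant $a$
    tends to $+\infty$, then $\hid\subset\sigma(\HD)$. This applies to
    every elliptically regular pair.
  \end{enumerate}
\end{theorem}

The proof also gives a resolvent formula which remains valid on
$\sigma(\HD)$, see~\eqref{eq:resolvent}.

\subsection{Purpose and limits of this article}

Let us compare these results with those of~\cite{P}.
\begin{itemize}
\item \emph{Positivity is not needed.} Parts~(i) and~(iii) of
  Theorem~\ref{thm:abstract} contain Post's spectral relation and give
  its refinements for all elliptically regular pairs. Whether isolated
  points correspond to each other without positivity was left open
  in~\cite[Sec.~4.2]{P}.
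\item \emph{Elliptic regularity is not needed.} By a result of Ben Amor
  and Brasche~\cite{BAB} (see~\cite[Sec.~3.1]{P}), it means that the
  convergence in~(iii) has the rate $1/a$. Convergence at any rate is
  enough here. In Theorem~\ref{thm:euclid} the convergence may even
  fail (Example~\ref{ex:ice}).
\item \emph{The Dirichlet spectrum is included.} This holds for
  Euclidean domains, and for the Zaremba problem on compact and
  periodic manifolds (Proposition~\ref{prp:periodic}).
\end{itemize}

The proof of Theorem~\ref{thm:abstract} is short. Most of our work goes
into Theorem~\ref{thm:euclid}, which does not follow from it, because
many domains have $\hid=[0,\infty)$. For them, the Euclidean geometry
has to be used: the theorem is false on a smooth surface with one end
(Example~\ref{ex:surface}). We prove the Robin version of
Theorem~\ref{thm:euclid} only under a density condition on the
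complement of $X$, which all uniformly Lipschitz sets satisfy
(Theorem~\ref{thm:inradius}).

\subsection{Related works}

\subsubsection*{Dirichlet-to-Neumann relations}
On bounded Lipschitz domains, $\Lambda(\lambda)$ was studied at
Dirichlet eigenvalues by Arendt and Mazzeo~\cite{AM} and by Behrndt and
ter Elst~\cite{BtE}; the latter also prove a Krein-type formula for all
$\lambda$. Arendt, ter Elst, Kennedy and Sauter~\cite{AEKS} introduced
the abstract definition~\eqref{eq:dtn} and proved self-adjointness for
forms which are coercive up to a compact term; see also~\cite{AC}. We
take from~\cite{AEKS} the idea of adding an imaginary boundary term to
the form. These works concern Fredholm problems, and so they do not
reach $\lambda\in\ess(H)$.

\subsubsection*{Weyl functions}
For ordinary boundary triples, the spectral relations outside the
spectrum of the reference operator are well known, see~\cite{BGP}.
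Derkach, Hassi and Malamud~\cite{DHM} associate unitary boundary triples
with boundary pairs and extend Krein's formula to them. Behrndt and
Rohleder~\cite{BR} describe the spectrum, including its continuous
part, under a local simplicity condition. They use the behaviour of the
Weyl function near the real axis, whereas~\eqref{eq:rel} uses a single
real energy.

\subsubsection*{Methods from other contexts}
The condition $\lambda\notin\hid$ is a version of the Hautus test of
control theory, cf.~\cite{Mi}. Limits of translates are a standard tool
for essential spectra, cf.~\cite{LS}. Our decay estimate uses
multipliers of Rellich type in a weighted positive commutator argument,
in the spirit of~\cite{FH}. For exterior domains and $\lambda>0$,
Theorem~\ref{thm:euclid} follows from Rellich's theorem~\cite{Re} that
there are no non-zero square-integrable solutions. That theorem extends
to cones wider than a half-space~\cite{BFHT}, but it already fails for
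a half-space, and we do not use it.

\subsection{Structure of this article}
Section~\ref{sec:abstract} contains the proof of
Theorem~\ref{thm:abstract}. In Section~\ref{sec:transparent} we describe
the Euclidean domains with non-empty hidden spectrum, and in
Section~\ref{sec:euclid} we prove Theorem~\ref{thm:euclid} and its Robin
version. Examples and counterexamples are collected in
Section~\ref{sec:examples}.

%----------------------------------------------------------------------
\section{Resolvent formula and spectral relations for boundary pairs}
\label{sec:abstract}
%----------------------------------------------------------------------

\subsection{Preliminaries: linear relations and weak operators}
\label{sec:prelim}

A linear relation $\Lambda$ is a subspace of $\GS\times\GS$. We write
$w\notin\sigma(\Lambda)$ if $(\Lambda-w)^{-1}$ is the graph of a bounded
operator defined on all of $\GS$, and $w\in\sigma_{\mathrm p}(\Lambda)$
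if $\ker(\Lambda-w)\ne\{0\}$. The set $\disc(\Lambda)$ consists of the
eigenvalues with finite-dimensional eigenspace which are isolated in
$\sigma(\Lambda)$, and $\ess(\Lambda):=\sigma(\Lambda)\setminus
\disc(\Lambda)$.

A symmetric relation is self-adjoint if both $\Lambda\pm\im$ are
surjective, or if $\Lambda-w$ is surjective for one real $w$. In the
latter case $w\notin\sigma(\Lambda)$ by the Hellinger--Toeplitz theorem.
A self-adjoint relation splits as
$\Lambda=\Lambda_0\oplus(\{0\}\times\GS_\infty)$, where $\Lambda_0$ is a
self-adjoint operator in $\GS_\infty^\perp$, and
$(\Lambda-\im)^{-1}=(\Lambda_0-\im)^{-1}\oplus0$; see
e.g.~\cite[Sec.~3]{AEKS}.

Let $\HS^{-1}$ be the antidual of $\HS^1$ and
$\Gamma^*g:=\langle g,\Gamma\,\cdot\rangle\in\HS^{-1}$. The equation
in~\eqref{eq:dtn} reads $(\breve H-z)u=\Gamma^*g$. It follows at once
that $\Lambda(\lambda)$ is symmetric for real $\lambda$, and that
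\begin{equation}
  \label{eq:easy}
  \ker\Lambda(z)=\Gamma\ker(H-z),\qquad
  \Lambda(z)^{-1}=\Gamma(\breve H-z)^{-1}\Gamma^*
  \quad\text{if }z\notin\sigma(H).
\end{equation}
So the spectral relations hold trivially outside $\sigma(H)$. From now
on $\lambda$ is real and
\begin{equation*}
  A:=\breve H-\lambda\colon\HS^1\longrightarrow\HS^{-1}.
\end{equation*}
Up to unitary factors, $A$ is the operator $(H-\lambda)(H+1)^{-1}$ in
$\HS$. Hence $A$ is invertible iff $\lambda\notin\sigma(H)$, and $A$ has
closed range iff $\lambda$ is not an accumulation point of $\sigma(H)$.

\subsection{Proof of the abstract result}

\begin{proof}[Proof of Theorem~\ref{thm:abstract}]
  (i) Write $\Lambda=\Lambda(\lambda)$ and
  $T_\pm=A\mp\im\Gamma^*\Gamma$. If $\|u_n\|_1=1$ and $T_\pm u_n\to0$,
  then $\|\Gamma u_n\|^2=|\operatorname{Im}\langle T_\pm
  u_n,u_n\rangle|\to0$, and~\eqref{eq:hidden} follows. As
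  $\lambda\notin\hid$, both $T_\pm$ are bounded below. They are adjoint
  to each other, hence invertible. By~\eqref{eq:dtn} we have
  $(\Lambda\mp\im)^{-1}=\Gamma T_\pm^{-1}\Gamma^*$, so $\Lambda$ is
  self-adjoint.

  Set $F=\im T_+^{-1}\Gamma^*\colon\GS\to\HS^1$. Then
  \begin{equation}
    \label{eq:factor}
    A=T_+(1+F\Gamma),\qquad
    1+\Gamma F=1+\im(\Lambda-\im)^{-1}
    =\Lambda_0(\Lambda_0-\im)^{-1}\oplus1 .
  \end{equation}
  On $\HS^1\oplus\GS$ we have
  \begin{equation*}
    \begin{pmatrix}1&F\\0&1\end{pmatrix}
    \begin{pmatrix}1+F\Gamma&0\\0&1\end{pmatrix}
    \begin{pmatrix}1&0\\-\Gamma&1\end{pmatrix}
    =
    \begin{pmatrix}1&0\\-\Gamma&1\end{pmatrix}
    \begin{pmatrix}1&0\\0&1+\Gamma F\end{pmatrix}
    \begin{pmatrix}1&F\\0&1\end{pmatrix},
  \end{equation*}
  and the outer factors are invertible. So the kernels of $A$ and
  $1+\Gamma F$ have the same dimension, and one of these operators is
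  invertible, or has closed range, iff the same is true of the other.
  By~\eqref{eq:factor} and the spectral theorem, $1+\Gamma F$ has
  kernel $\ker\Lambda$, is invertible iff $0\notin\sigma(\Lambda)$, and
  has closed range iff $0$ is not an accumulation point of
  $\sigma(\Lambda)$. All assertions of~(i) follow.

  (ii) The norms of $\qf h$ and $\qf h_L$ are equivalent, and
  $\breve H_L=\breve H+\Gamma^*L\Gamma$. So the two forms have the same
  hidden spectrum, and in particular
  \begin{equation}
    \label{eq:hid.robin}
    \hid\subset\sigma(H_L)\qquad\text{for all bounded }L\ge0 .
  \end{equation}
  If $\lambda\notin\hid$, apply~(i) to $\qf h_L$. Conversely, let
  $\lambda\in\hid$ and let $\Lambda$ be self-adjoint. For $\eps>0$ set
  $L=2\eps\mathbf 1_{[-\eps,\eps]}(\Lambda_0)\oplus0$. Then $\Lambda+L$
  has no spectrum in $(-\eps,\eps)$, while $\lambda\in\sigma(H_L)$. Thus
  the equivalence fails, even for $L$ of arbitrarily small norm.

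  (iii) Let $\lambda\in\hid$. By~\eqref{eq:hid.robin},
  $(\lambda+1)^{-1}$ lies in the spectrum of $(H_a+1)^{-1}$ for all
  $a\ge0$. It therefore lies in the spectrum of the norm limit, i.e.,
  $\lambda\in\sigma(\HD)$. For an elliptically regular pair, $S$ has a
  bounded extension $\overline S\colon\GS\to\HS$, and Krein's
  formula~\cite[Secs.~4.1 and~5.1]{P} states that
  \begin{equation*}
    (H_a+1)^{-1}-(\HD+1)^{-1}
    =\overline S\,(\Lambda(-1)+a)^{-1}\,\overline S^{\,*}.
  \end{equation*}
  Since $\Lambda(-1)\ge0$, the norm of this operator is at most
  $\|\overline S\|^2/a$.
\end{proof}

\begin{remark}
  Inverting~\eqref{eq:factor} with the help of
  $(1+F\Gamma)^{-1}=1-F(1+\Gamma F)^{-1}\Gamma$, we obtain
  \begin{equation}
    \label{eq:resolvent}
    (\breve H-\lambda)^{-1}
    =T_+^{-1}-T_+^{-1}\Gamma^*\bigl(\im+\Lambda(\lambda)^{-1}\bigr)
    \Gamma T_+^{-1}
  \end{equation}
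  for every boundary pair and every real $\lambda\notin\sigma(H)$. The
  impedance problem takes the place of the Dirichlet problem as the
  reference problem.
\end{remark}

%----------------------------------------------------------------------
\section{The hidden spectrum of a Euclidean domain}
\label{sec:transparent}
%----------------------------------------------------------------------

\subsection{Preliminaries: extension by zero}

In this and the next section, $X\subset\R^d$ is admissible and
$\lambda\ge0$. We write $B_r(y)$ for open balls, $B_r=B_r(0)$,
$|\cdot|$ for Lebesgue measure, and $e(u)=|u|^2+|\nabla u|^2$. We omit
$\Gamma$ in boundary integrals, and $\wt u$ denotes the extension of
$u$ by zero to $\R^d$. Fix $\zeta\in\Cc(B_2)$ with $0\le\zeta\le1$ and
$\zeta=1$ on $B_1$, and set $\zeta_k=\zeta(\cdot/k)$.

The boundedness of $\Gamma$ gives
\begin{equation}
  \label{eq:mu}
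  \sup_y\mu(B_r(y))<\infty\quad(r>0),\qquad
  \|g\mu\|_{\Sob^{-1}(\R^d)}\le\|\Gamma\|\,\|g\|\quad(g\in\GS),
\end{equation}
and the Gauss--Green formula says that
\begin{equation}
  \label{eq:gauss}
  \nabla\wt u=\wt{\nabla u}-u\nu\mu\qquad\text{in }\mathscr D'(\R^d).
\end{equation}
For a bounded measurable function $\beta\colon\partial X\to\C$ we set
$A_\beta=A+\Gamma^*\beta\Gamma$. It is convenient to use the symmetric
\emph{bilinear} forms
\begin{equation*}
  \qf a(u,v)=\int_X(\nabla u\cdot\nabla v-\lambda uv),\qquad
  \qf a_\beta(u,v)=\qf a(u,v)+\int\beta uv\dd\mu .
\end{equation*}
Thus $g\in\ran(\Lambda(\lambda)+\beta)$ iff $A_\beta u=\Gamma^*g$ for
some $u\in\HS^1$, and this equation means
$\qf a_\beta(u,v)=\int gv\dd\mu$ for all $v\in\HS^1$.

\begin{lemma}
  \label{lem:basic}
  \begin{enumerate}
  \item Let $w\in\Sob^1(X\cap B_r)$ for all $r$. If $w$ has zero trace
    and $\qf a(w,\varphi)=0$ for all $\varphi\in\Cc(\R^d)$, then $w=0$.
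  \item Let $\GS_0\subset\ran(\Lambda(\lambda)+\beta)$ be a closed
    subspace of $\GS$. Then there is a bounded operator
    $P\colon\GS_0\to\HS^1$ with $A_\beta Pg=\Gamma^*g$, and
    \begin{equation}
      \label{eq:dual}
      \Bigl|\int gv\dd\mu\Bigr|\le\|P\|\,\|g\|\,\|A_\beta v\|_{-1}
      \qquad(g\in\GS_0,\ v\in\HS^1).
    \end{equation}
  \end{enumerate}
\end{lemma}

\begin{proof}
  (i) By~\eqref{eq:gauss}, $(\Delta+\lambda)\wt w=0$ in $\R^d$. So
  $\wt w$ is real-analytic, and it vanishes on $\R^d\setminus X$, which
  contains a ball.

  (ii) Let $Pg$ be the solution orthogonal to $\ker A_\beta$. Then $P$
  is closed, hence bounded, and $\int gv\dd\mu=\qf a_\beta(v,Pg)$.
\end{proof}

\subsection{Transparent sequences}

We show that the hidden spectrum is empty unless there are regions in
which the Neumann Laplacian looks like the Laplacian on $\R^d$. Such
regions need not be free of boundary: they may contain many small
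obstacles.

\begin{definition}
  Let $y_n\in\R^d$, and denote the objects belonging to $X_n:=X-y_n$ by
  $\mu_n,\nu_n,\Gamma_n,\qf a_n$. We call $(y_n)$ a \emph{transparent
  sequence} with \emph{limit measure} $\mu_\infty$ if
  \begin{enumerate}
  \item[(a)] $|B_r\setminus X_n|\to0$ for all $r>0$;
  \item[(b)] $\mu_n\to\mu_\infty$ vaguely;
  \item[(c)] $\|\Gamma_n^*(\nu_n\cdot\nabla\varphi)\|_{-1}\to0$ for all
    $\varphi\in\Cc(\R^d)$.
  \end{enumerate}
\end{definition}

By~(a) we have $|y_n|\to\infty$. For $\varphi\in\Cc(\R^d)$ and
$\varphi_n=\varphi(\cdot-y_n)|_X$, Green's formula gives
\begin{equation}
  \label{eq:test}
  \|\varphi_n\|\to\|\varphi\|_{\Lt(\R^d)},\quad
  \|\Gamma\varphi_n\|\to\|\varphi\|_{\Lt(\mu_\infty)},\quad
  \limsup_n\|A\varphi_n\|_{-1}\le\|(\Delta+\lambda)\varphi\|_{\Lt(\R^d)}.
\end{equation}
In particular, \emph{if a transparent sequence exists, then
$\sigma(H)=[0,\infty)$.}

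\begin{proposition}
  \label{prp:limit}
  Let $(u_n)$ satisfy~\eqref{eq:hidden}, and let $b\ge0$ be a bounded
  measurable function on $\R^d$ with $\inf_n\int_Xb|u_n|^2>0$. Then
  there is a transparent sequence $(y_n)$ with
  $\inf_n\sup_{B_1(y_n)}b>0$. In particular, a transparent sequence
  exists if $\hid\ne\emptyset$.
\end{proposition}

We need two facts on a real function $v$ of bounded variation
\cite[Lem.~3.76 and Thm.~3.77]{AFP}. The measure $\nabla v$ does not
charge sets of $(d-1)$-dimensional Hausdorff measure zero, and its
restriction to a smooth hypersurface is a scalar measure times the
normal vector.

\begin{proof}
  The last assertion follows with $b=1$, because~\eqref{eq:hidden}
  implies $(1+\lambda)\|u_n\|^2\to1$.

  \emph{Step 1: choice of the points.} There are $f_n\to0$ in $\HS^1$
  with $\qf a(u_n,v)=\int_X(\nabla f_n\cdot\nabla v+f_nv)$ for all $v$.
  Choose $t_n\to\infty$ with $t_n(\|f_n\|_1^2+\|\Gamma u_n\|^2)\le1$,
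  and set
  \begin{equation*}
    E_n(y)=\int_X\e^{-|x-y|}\bigl(e(u_n)+t_ne(f_n)\bigr)\dd x
    +t_n\int\e^{-|x-y|}|u_n|^2\dd\mu(x)>0 .
  \end{equation*}
  The integrals $\int E_n(y)\dd y$ are bounded above, and the integrals
  $\int\bigl(\int_{B_1(y)}b|\wt u_n|^2\bigr)\dd y$ are bounded away from
  zero. So there are $c>0$ and $y_n$ with
  $\int_{B_1(y_n)}b|\wt u_n|^2\ge cE_n(y_n)$. Replace $u_n$ by
  $E_n(y_n)^{-1/2}u_n(\cdot+y_n)$, a function on $X_n$.

  Call $(v_n)$ a \emph{test sequence} if $\|v_n\|_{\Sob^1(X_n)}$ is
  bounded and all $v_n$ are supported in one ball. For every $r$ and
  every test sequence we now have
  \begin{equation}
    \label{eq:local}
    \sup_n\|u_n\|_{\Sob^1(X_n\cap B_r)}<\infty,\qquad
    \int_{B_r}|u_n|^2\dd\mu_n\to0,\qquad \qf a_n(u_n,v_n)\to0 .
  \end{equation}
  Moreover $\int_{B_1}b(\cdot+y_n)|\wt u_n|^2\ge c$. Hence both
  $\sup_{B_1(y_n)}b$ and $\|\wt u_n\|_{\Lt(B_1)}$ are bounded away from
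  zero. Passing to a subsequence, we may assume that~(b) holds and that
  $\wt u_n$ and $\wt{\nabla u_n}$ converge weakly in $\Lt(B_r)$ for all
  $r$. Let $h$ be the limit of $\wt u_n$.

  \emph{Step 2: the limit is an entire solution.} Let
  $\chi\in\Cc(\R^d)$ be real. By~\eqref{eq:mu} and~\eqref{eq:local},
  $\chi u_n\nu_n\mu_n\to0$ in $\Sob^{-1}(\R^d)$. By~\eqref{eq:gauss},
  the weak limit of $\wt{\nabla u_n}$ is therefore $\nabla h$. Weak
  convergence in $\Lt$ with supports in a fixed ball implies norm
  convergence in $\Sob^{-1}(\R^d)$. So $\chi\wt u_n$ and
  $\nabla(\chi\wt u_n)$ both converge in $\Sob^{-1}(\R^d)$, which means
  that $\chi\wt u_n\to\chi h$ in $\Lt(\R^d)$. In particular $h\ne0$.

  By~\eqref{eq:local}, $(\Delta+\lambda)h=0$ in $\R^d$. Thus $h$ is
  real-analytic and its zero set is a Lebesgue null set. Since
  $\int_{B_r\setminus X_n}|h|^2\le\|h-\wt u_n\|^2_{\Lt(B_r)}\to0$, we
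  obtain~(a).

  Taking $v_n=\chi^2\overline{u_n}$ in~\eqref{eq:local}, we find
  \begin{equation*}
    \int\chi^2|\wt{\nabla u_n}|^2\ \longrightarrow\
    \int\bigl(\lambda\chi^2|h|^2-\overline h\,\nabla h\cdot\nabla\chi^2\bigr)
    =\int\chi^2|\nabla h|^2 .
  \end{equation*}
  So the gradients also converge in norm, and
  $\|\chi(u_n-h)\|_{\Sob^1(X_n)}\to0$. As $\|\Gamma_n\|=\|\Gamma\|$, we
  can replace $u_n$ by $h$ in~\eqref{eq:local}. With Green's formula
  this gives
  \begin{equation}
    \label{eq:h}
    h=0\text{ on }\supp\mu_\infty,\qquad
    \int v_n\,\nu_n\cdot\nabla h\dd\mu_n\to0
    \quad\text{for every test sequence.}
  \end{equation}
  The real and imaginary parts of $h$ share these properties, so we may
  assume that $h$ is real and non-zero.

  \emph{Step 3: the zero set of $h$.} The set
  $M=\{h=0,\nabla h\ne0\}$ is a smooth hypersurface with normal
  $\nabla h$. We recall why $\Sigma=\{h=0,\nabla h=0\}$ has
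  $(d-1)$-dimensional measure zero. If $h$ vanishes at $x$ to the exact
  order $j\ge2$, choose a derivative $q=\partial^\alpha h$ of order
  $j-2$ whose Hessian at $x$ is non-zero. The trace of this Hessian is
  $-\lambda q(x)=0$, so its rank is at least two. Thus two components
  of $\nabla q$ vanish at $x$ and have independent gradients there.
  Hence $\Sigma$ is covered by countably many submanifolds of
  codimension two.

  \emph{Step 4: proof of~(c).} Let $(v_n)$ be a real test sequence. The
  vector measures $v_n\nu_n\mu_n$ have bounded total variation. Let
  $\omega$ be their vague limit along a subsequence, along which also
  $\wt v_n\rightharpoonup v$ and $\wt{\nabla v_n}\rightharpoonup V$ in
  $\Lt$. By the Cauchy--Schwarz inequality,
  $\supp\omega\subset\supp\mu_\infty\subset M\cup\Sigma$.
  Applying~\eqref{eq:h} to $(\chi v_n)$ for all $\chi$ shows that
  $\nabla h\cdot\omega=0$.

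  On the other hand, $\nabla v=V-\omega$ by~\eqref{eq:gauss}. So $v$
  has bounded variation, and $-\omega$ is the restriction of $\nabla v$
  to the null set $M\cup\Sigma$. By the two facts quoted above, $\omega$
  vanishes on $\Sigma$ and is parallel to $\nabla h$ on $M$. Hence
  $\omega=0$. We conclude that
  $\int v_n\,\nu_n\cdot\nabla\varphi\dd\mu_n\to0$ for every
  $\varphi\in\Cc(\R^d)$ and every test sequence. By means of a cut-off
  function equal to $1$ on $\supp\varphi$, this extends to every
  sequence bounded in $\Sob^1(X_n)$, which is~(c).
\end{proof}

\subsection{Vanishing of the limit measures}

Consider the following property of $X$:
\begin{equation}
  \label{eq:V}
  \text{every transparent sequence has limit measure }\mu_\infty=0 .
  \tag{V}
\end{equation}
We measure the amount of boundary near $x$ by the bounded function
$s(x):=\mu(B_8(x))$.

\begin{lemma}
  \label{lem:V}
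  Let $\lambda>0$.
  \begin{enumerate}
  \item If $\ran\Lambda(\lambda)$ is closed and has finite codimension,
    then~\eqref{eq:V} holds.
  \item If~\eqref{eq:V} holds, then for each $\eta>0$ there is $C_\eta$
    such that
    \begin{equation}
      \label{eq:small}
      \int_Xs|u|^2\le\eta\|u\|_1^2
      +C_\eta\bigl(\|Au\|_{-1}^2+\|\Gamma u\|^2\bigr)
      \qquad(u\in\HS^1).
    \end{equation}
  \end{enumerate}
\end{lemma}

\begin{proof}
  (i) Let $(y_n)$ be transparent and let $\varphi\in\Cc(\R^d)$ be real.
  By~\eqref{eq:dual}, the component of $\Gamma\varphi_n$ in
  $\ran\Lambda(\lambda)$ has norm at most $C\|A\varphi_n\|_{-1}$. The
  component in the finite-dimensional orthogonal complement tends to
  zero, since $\Gamma\varphi_n\rightharpoonup0$. So~\eqref{eq:test}
  gives
  \begin{equation*}
    \|\varphi\|_{\Lt(\mu_\infty)}\le C\|(\Delta+\lambda)\varphi\|_{\Lt(\R^d)} .
  \end{equation*}
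  Let $\Phi$ be the entire radial solution of $(\Delta+\lambda)\Phi=0$
  with $\Phi(0)=1$. It satisfies
  $|\Phi|+|\nabla\Phi|\le C(1+|x|)^{-(d-1)/2}$. For
  $\varphi=\zeta_k\Phi(\cdot-x_0)$, the right hand side above is
  $O(k^{-1/2})$. Hence $\Phi(\cdot-x_0)=0$ on $\supp\mu_\infty$, and so
  $x_0\notin\supp\mu_\infty$. As $x_0$ is arbitrary, $\mu_\infty=0$.

  (ii) If~\eqref{eq:small} fails for some $\eta$ and all constants,
  there is a sequence satisfying~\eqref{eq:hidden} with
  $\int_Xs|u_n|^2\ge\eta$. Proposition~\ref{prp:limit} with $b=s$ yields
  a transparent sequence with $\inf_n\mu_n(B_9)>0$. This
  contradicts~\eqref{eq:V}.
\end{proof}

%----------------------------------------------------------------------
\section{Spectral relations for Euclidean domains}
\label{sec:euclid}
%----------------------------------------------------------------------

Suppose that the boundary value problem at $\lambda>0$ is solvable for
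all data. We will see that solutions then decay rapidly away from their
data. A plane wave can therefore be rebuilt from its boundary data, and
this is impossible in a region with almost no boundary.

\subsection{A Rellich estimate without boundary regularity}

For a smooth real vector field $Z$ with bounded derivative, let
\begin{equation*}
  \qf r_Z(u)=\int_X\Bigl(2\sum_{i,j}\partial_iZ_j
  \operatorname{Re}(\partial_iu\,\overline{\partial_ju})
  -\bigl(|\nabla u|^2-\lambda|u|^2\bigr)\dv Z\Bigr).
\end{equation*}
For a solution $u$, Rellich's identity expresses $\qf r_Z(u)$ by a
boundary integral containing tangential derivatives. We have no uniform
control of these, and use the following substitute.

\begin{lemma}
  \label{lem:rellich}
  Let $u\in\HS^1$ and $p\in\GS$ satisfy $Au=\Gamma^*p$, and set
  $\eps_y^2=\int_{B_4(y)}(|u|^2+|p|^2)\dd\mu$. If $Z$ has compact
  support in $B_1(y)$, then
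  \begin{equation*}
    |\qf r_Z(u)|\le C\|Z\|_{\mathsf C^1}\,\eps_y
    \Bigl(\eps_y+\mu(B_4(y))^{1/2}\|\wt u\|_{\Lt(B_4(y))}\Bigr),
  \end{equation*}
  where $C$ depends only on $d$, $\lambda$ and $\|\Gamma\|$.
\end{lemma}

\begin{proof}
  We may assume that $y=0$ and $\|Z\|_{\mathsf C^1}\le1$. Since
  $\qf r_Z(u)=\qf r_Z(\operatorname{Re}u)+\qf r_Z(\operatorname{Im}u)$,
  we may also assume that $u$ and $p$ are real. Write $\eps=\eps_0$ and
  $U=\wt{\nabla u}$, and let $f$ and $m$ be the restrictions of the
  measures $p\mu$ and $u\nu\mu$ to $B_4$. Their norms in
  $\Sob^{-1}(\R^d)$ are at most $C\eps$, and their total variations are
  at most $\eps\mu(B_4)^{1/2}$. In $B_4$ we have
  \begin{equation*}
    \nabla\wt u=U-m,\qquad(-\Delta-\lambda)\wt u=f+\dv m .
  \end{equation*}

  Let $w$ be the convolution of $f+\dv m$ with a real fundamental
  solution of $-\Delta-\lambda$. This convolution locally gains two
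  derivatives, so $\|w\|_{\Lt(B_4)}\le C\eps$. The function
  $h:=\wt u-w$ solves $(\Delta+\lambda)h=0$ in $B_4$, and interior
  estimates give
  $\|h\|_{\mathsf C^2(B_3)}\le C(\|\wt u\|_{\Lt(B_4)}+\eps)$. Set
  \begin{equation*}
    W:=U-\nabla h=\nabla w+m,\qquad
    \delta:=\eps\bigl(\eps+\mu(B_4)^{1/2}\|\wt u\|_{\Lt(B_4)}\bigr).
  \end{equation*}
  The integral of $|h|+|\nabla h|+|\nabla^2h|$ over $B_3$ with respect
  to $|f|+|m|$ is then $O(\delta)$.

  We first estimate $W$. On $X\cap B_3$, the function $w=u-h$ is of
  class $\Sob^1$ with gradient $W$. Testing the equation for $u$ with
  $\zeta^2(u-h)$ gives
  \begin{equation*}
    \int_{\R^d}\bigl(U\cdot(\zeta^2W+w\nabla\zeta^2)
    -\lambda\zeta^2\wt uw\bigr)=\int\zeta^2p\,(u-h)\dd\mu=O(\delta).
  \end{equation*}
  Multiplying the equation for $h$ by $\zeta^2w$ and using
  $\nabla w=W-m$ gives
  \begin{equation*}
    \int_{\R^d}\bigl(\nabla h\cdot(\zeta^2W+w\nabla\zeta^2)
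    -\lambda\zeta^2hw\bigr)=\int\zeta^2\nabla h\cdot\mathrm dm=O(\delta).
  \end{equation*}
  Subtracting, we get
  $\int(\zeta^2|W|^2+2\zeta w\,W\cdot\nabla\zeta-\lambda\zeta^2w^2)
  =O(\delta)$. Together with the bound on $w$, this shows
  \begin{equation}
    \label{eq:W}
    \int_{B_1}(w^2+|W|^2)\le C\delta .
  \end{equation}

  For pairs consisting of a function and a vector field, consider the
  symmetric bilinear form
  \begin{equation*}
    \qf r\bigl((v,V),(v',V')\bigr)=\int_{\R^d}\Bigl(
    \sum_{i,j}\partial_iZ_j(V_iV'_j+V'_iV_j)
    -(V\cdot V'-\lambda vv')\dv Z\Bigr).
  \end{equation*}
  With $\mathbf h=(h,\nabla h)$ and $\mathbf w=(w,W)$ we have
  $(\wt u,U)=\mathbf h+\mathbf w$, and so
  \begin{equation*}
    \qf r_Z(u)=\qf r(\mathbf h,\mathbf h)+2\qf r(\mathbf h,\mathbf w)
    +\qf r(\mathbf w,\mathbf w).
  \end{equation*}
  The last term is $O(\delta)$ by~\eqref{eq:W}. Integration by parts
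  and the equation for $h$ give
  \begin{equation*}
    \qf r\bigl(\mathbf h,(v,\nabla v)\bigr)
    =\bigl\langle(-\Delta-\lambda)v,\,Z\cdot\nabla h\bigr\rangle
  \end{equation*}
  for smooth $v$, and by continuity for all distributions $v$ in $B_4$.
  For $v=h$ we find $\qf r(\mathbf h,\mathbf h)=0$. For $v=w$ we find
  \begin{equation*}
    \qf r(\mathbf h,\mathbf w)
    =\langle f+\dv m,\,Z\cdot\nabla h\rangle
    +\qf r\bigl(\mathbf h,(0,m)\bigr)=O(\delta).\qedhere
  \end{equation*}
\end{proof}

\subsection{Decay of solutions and plane waves}

Let $Q_j=j+[0,1)^d$ for $j\in\Z^d$.

\begin{proposition}
  \label{prp:decay}
  Assume~\eqref{eq:V}, and assume that $\Lambda(\lambda)+\beta$ is
  surjective for some $\lambda>0$ and some bounded measurable
  $\beta\colon\partial X\to\C$. Let $P\colon\GS\to\HS^1$ be as in
  Lemma~\ref{lem:basic}. Then the following assertions are true:
  \begin{enumerate}
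  \item For each $N\ge1$ there is $C_N$ such that
    $\int_X(1+|x-j|)^{2N}e(Pg)\le C_N\|g\|^2$ for all $j\in\Z^d$ and all
    $g\in\GS$ vanishing outside $Q_j$.
  \item There is no transparent sequence.
  \end{enumerate}
\end{proposition}

\begin{proof}
  (i) We take $j$ as the origin; no constant below depends on this
  choice. Let $u=Pg$ and $p=g-\beta\Gamma u$, so that $Au=\Gamma^*p$.
  For $R\ge1$ and $t>0$ set
  \begin{equation*}
    \ell=(R^2+|x|^2)^{1/2},\qquad\ell_t=\frac{\ell}{1+t\ell},\qquad
    \varrho=\ell_t^N .
  \end{equation*}
  The constants $C$ in this proof may depend on $N$, but not on $R$,
  $t$, $g$ or the parameter $\eta$ below. The weight $\varrho$ is
  bounded and radially increasing, and
  $|\nabla^k\varrho|\le C\varrho\ell^{-k}$ for $k=1,2$. In particular,
  $\ell$ and $\varrho$ vary at most by a factor $C$ on balls of radius
  $4$. The quantities
  \begin{equation*}
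    I=\int_X\varrho^2e(u),\qquad\gamma=\|\ell\varrho g\|^2
  \end{equation*}
  are finite. We shall prove that $I\le\gamma$ for a suitable $R$.

  \emph{Boundary terms.} If $\phi$ is smooth, and $\phi$ and
  $\nabla\phi$ are bounded, then
  \begin{equation}
    \label{eq:comm}
    \qf a_\beta(\phi u,v)=\qf a_\beta(u,\phi v)
    +\int_X\nabla\phi\cdot(u\nabla v-v\nabla u).
  \end{equation}
  By~\eqref{eq:dual} with $\GS_0=\GS$ we have
  $\|\Gamma v\|\le C\|A_\beta v\|_{-1}$ for all $v\in\HS^1$. Hence
  \begin{equation}
    \label{eq:phi}
    \|\Gamma(\phi u)\|^2+\|A(\phi u)\|_{-1}^2
    \le C\|A_\beta(\phi u)\|_{-1}^2
    \le C\Bigl(\|\phi g\|^2+\int_X|\nabla\phi|^2e(u)\Bigr).
  \end{equation}
  We first take $\phi=\ell_\tau\varrho$, for which
  $|\nabla\phi|\le C\varrho$, and let $\tau\to0$. This gains one power
  of $\ell$ on the boundary:
  \begin{equation}
    \label{eq:J}
    J:=\int\ell^2\varrho^2(|u|^2+|p|^2)\dd\mu\le C(I+\gamma).
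  \end{equation}
  For $\phi=\varrho$, the right hand side of~\eqref{eq:phi} is at most
  $CR^{-2}(I+\gamma)$. So~\eqref{eq:small}, applied to $\varrho u$,
  gives
  \begin{equation}
    \label{eq:K}
    K:=\int_Xs\varrho^2|u|^2\le C(\eta+C_\eta R^{-2})(I+\gamma)
    \qquad\text{for all }\eta>0 .
  \end{equation}

  \emph{Upper bound for the Rellich form.} Let $Z=\varrho^2x$. Then
  $|\zeta_kZ|\le\ell\varrho^2$ and $|\nabla(\zeta_kZ)|\le C\varrho^2$
  uniformly in $k$, and $\qf r_{\zeta_kZ}(u)\to\qf r_Z(u)$ by dominated
  convergence. Fix a real $\chi\in\Cc(B_1)$ with integral $1$. We apply
  Lemma~\ref{lem:rellich} to the fields $\chi(\cdot-y)\zeta_kZ$,
  integrate over $y$ and let $k\to\infty$. This gives
  \begin{align}
    \nonumber
    |\qf r_Z(u)|&\le C\int_{\R^d}\ell(y)\varrho(y)^2\eps_y
    \Bigl(\eps_y+\mu(B_4(y))^{1/2}\|\wt u\|_{\Lt(B_4(y))}\Bigr)\dd y\\
    \label{eq:upper}
    &\le C\bigl(R^{-1}J+\sqrt{JK}\bigr).
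  \end{align}
  In the last step we used the Cauchy--Schwarz inequality, Fubini's
  theorem and the bound $\mu(B_4(y))\le s(x)$ for $x\in B_4(y)$.

  \emph{Lower bound.} Let $\theta$ be either $\varrho^2$ or $\dv Z$.
  Then $|\theta|\le C\varrho^2$ and $|\nabla\theta|\le C\varrho^2/R$.
  Testing $Au=\Gamma^*p$ with $\theta\overline u$ shows that
  \begin{equation}
    \label{eq:theta}
    \Bigl|\int_X\theta\bigl(|\nabla u|^2-\lambda|u|^2\bigr)\Bigr|
    \le CR^{-1}(I+J).
  \end{equation}
  Since $\varrho$ is radially increasing, the matrix $(\partial_iZ_j)$
  is symmetric and bounded below by $\varrho^2$. So~\eqref{eq:theta}
  with $\theta=\dv Z$ gives
  $2\int_X\varrho^2|\nabla u|^2\le\qf r_Z(u)+CR^{-1}(I+J)$.
  Using~\eqref{eq:theta} with $\theta=\varrho^2$, and $\lambda>0$, we
  deduce $I\le C|\qf r_Z(u)|+CR^{-1}(I+J)$.

  Together with \eqref{eq:J}--\eqref{eq:upper}, this yields
  \begin{equation*}
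    I\le C\Bigl(R^{-1}+(\eta+C_\eta R^{-2})^{1/2}\Bigr)(I+\gamma).
  \end{equation*}
  Choose first $\eta$ and then $R$ so that the factor in front of
  $I+\gamma$ is at most $1/2$. Then
  $I\le\gamma\le(R^2+d)^{N+1}\|g\|^2$, and~(i) follows as $t\to0$.

  (ii) Write $\|u\|_{(i)}^2=\int_{X\cap Q_i}e(u)$. By~(i),
  \begin{equation}
    \label{eq:offdiag}
    \|Pg\|_{(i)}\le C(1+|i-j|)^{-d-1}\|g\|
    \qquad\text{if $g$ vanishes outside $Q_j$.}
  \end{equation}
  Let $\psi(x)=\e^{\im\sqrt\lambda x_1}$ and
  $g_j=(\nu\cdot\nabla\psi+\beta\psi)\mathbf 1_{Q_j}$. Then
  $\|g_j\|\le C\mu(Q_j)^{1/2}\le C$. By~\eqref{eq:offdiag}, the series
  in
  \begin{equation*}
    w:=\psi-\sum_jPg_j
  \end{equation*}
  converges in $\Sob^1(X\cap B_r)$ for all $r$, and
  $\sup_i\|w\|_{(i)}<\infty$. By Green's formula, $\qf a_\beta(w,v)=0$
  for all $v\in\HS^1$ with bounded support.

  Let $g\in\GS$ vanish outside some cube $Q_j$ and set $u=Pg$. For large
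  $k$, the product rule~\eqref{eq:comm} gives
  \begin{equation*}
    \int gw\dd\mu=\qf a_\beta(\zeta_kw,u)
    =\int_X\nabla\zeta_k\cdot(w\nabla u-u\nabla w).
  \end{equation*}
  The right hand side is $O(1/k)$, since $\sum_i\|u\|_{(i)}<\infty$. So
  $w$ has zero trace, and $w=0$ by Lemma~\ref{lem:basic}~(i). As
  $|\psi|=1$, we conclude from~\eqref{eq:offdiag} that
  \begin{equation*}
    |X\cap Q_i|^{1/2}\le C\sum_{j\in\Z^d}(1+|j|)^{-d-1}\mu(Q_{i+j})^{1/2}
    \qquad\text{for all }i\in\Z^d .
  \end{equation*}
  Suppose that $(y_n)$ is transparent, and choose $i=i_n$ with
  $y_n\in Q_{i_n}$. The left hand side tends to $1$. The right hand side
  tends to $0$ by~\eqref{eq:V}, \eqref{eq:mu} and dominated convergence.
  This is a contradiction.
\end{proof}

\subsection{Proof of the spectral relations}

\begin{proof}[Proof of Theorem~\ref{thm:euclid}]
  By~\eqref{eq:easy} we only need to consider $\lambda\ge0$. By
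  Lemma~\ref{lem:basic}~(i), $\Gamma$ is injective on $\ker(H-\lambda)$,
  so this space has the same dimension as $\ker\Lambda(\lambda)$.

  If there is no transparent sequence, then $\hid=\emptyset$ by
  Proposition~\ref{prp:limit}, and Theorem~\ref{thm:abstract}~(i)
  applies to all $\lambda$. Assume now that a transparent sequence
  exists. Then $|X|=\infty$, and $\sigma(H)=\ess(H)=[0,\infty)$
  by~\eqref{eq:test}. It remains to show that
  $0\in\ess(\Lambda(\lambda))$ if $\lambda>0$, or if $\lambda=0$ and
  $d\le4$.

  Suppose not. Then $\Lambda(\lambda)+\beta$ is surjective for some real
  constant $\beta$, so $\Lambda(\lambda)$ is self-adjoint. Moreover,
  $\ker\Lambda(\lambda)$ is finite-dimensional and
  $\ran\Lambda(\lambda)=(\ker\Lambda(\lambda))^\perp$.

  If $\lambda>0$, then~\eqref{eq:V} holds by Lemma~\ref{lem:V}~(i), and
  Proposition~\ref{prp:decay}~(ii) gives a contradiction.

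  Let $\lambda=0$. The space $\ker H$ consists of the locally constant
  functions in $\Lt(X)$. As it is finite-dimensional and $|X|=\infty$,
  some component $X'$ of $X$ has infinite volume. All elements of
  $\ker\Lambda(0)=\Gamma\ker H$ vanish on $\partial X'$. Choose
  $g\in\GS$ with bounded support in $\partial X'$ and $\int g\dd\mu=1$.
  Then $g\in\ran\Lambda(0)$, so $Au=\Gamma^*g$ for some $u\in\HS^1$. For
  large $k$, testing with $(1-\zeta_{k/2})^2\overline u$ gives
  $\|\nabla u\|_{\Lt(X\setminus B_k)}\le
  Ck^{-1}\|u\|_{\Lt(X\setminus B_{k/2})}$. Testing with $\zeta_k$ now
  gives
  \begin{equation*}
    1=\int_X\nabla u\cdot\nabla\zeta_k
    \le Ck^{d/2-2}\|u\|_{\Lt(X\setminus B_{k/2})}.
  \end{equation*}
  For $d\le4$ the right hand side tends to zero, a contradiction.

  The counterexample for $d\ge5$ is Example~\ref{ex:ball}.
\end{proof}

\begin{remark}
  \label{rem:trace}
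  If $X$ is only locally Lipschitz, we can still define $\Lambda(z)$
  by~\eqref{eq:dtn}, with $u$ and $v$ restricted to functions whose
  trace is square-integrable. Suppose that the spectral relations hold
  at $\lambda=-1$. Then for each $g$ there is a solution $u$ with
  $\|u\|_1^2=\langle g,\Gamma u\rangle\le C^2\|g\|^2$. Hence
  $|\langle g,\Gamma v\rangle|\le C\|g\|\,\|v\|_1$ for all $v$ with
  bounded support, and $X$ is admissible. So the spectral relations
  hold on $\C\setminus\{0\}$ \emph{if and only if} $X$ is admissible.
\end{remark}

\subsection{Self-adjointness and Robin boundary conditions}

Under a mild condition on the complement, the two cases of the last
proof can be told apart geometrically. The \emph{inradius} of $X$ is the
supremum of the radii of the balls contained in $X$.

\begin{theorem}
  \label{thm:inradius}
  Let $X$ be admissible with
  $\inf_{y\in\partial X}|B_1(y)\setminus X|>0$.
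  \begin{enumerate}
  \item If the inradius is finite, then $\hid=\emptyset$ and
    $\Lambda(\lambda)$ is self-adjoint for all $\lambda\in\R$.
  \item If the inradius is infinite, then $\hid=[0,\infty)$ and
    $\sigma(\Lambda(\lambda))=\C$ for all $\lambda>0$.
  \item In both cases, the spectral relations between $H_\beta$ and
    $\Lambda(\lambda)+\beta$ hold for all $\lambda\ne0$ and all bounded
    measurable functions $\beta\ge0$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Let $(y_n)$ be transparent and $r>0$. Since
  $|B_{r+1}\setminus X_n|\to0$, the ball $B_r$ eventually contains no
  point of $\partial X_n$, and hence lies in $X_n$. So~\eqref{eq:V}
  holds, and a transparent sequence exists iff the inradius is
  infinite. Now~(i) follows from Proposition~\ref{prp:limit} and
  Theorem~\ref{thm:abstract}. In this case, (iii) follows by applying
  that theorem to $\qf h_\beta$.

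  If the inradius is infinite, then $\hid=[0,\infty)$
  by~\eqref{eq:test}, and $\sigma(H_\beta)=[0,\infty)$
  by~\eqref{eq:hid.robin}. By Proposition~\ref{prp:decay}~(ii), the
  relation $\Lambda(\lambda)+\beta-w$ is not surjective for any
  $\lambda>0$ and $w\in\C$. The kernels correspond by
  Lemma~\ref{lem:basic}~(i). This proves~(ii) and the rest of~(iii).
\end{proof}

%----------------------------------------------------------------------
\section{Examples}
\label{sec:examples}
%----------------------------------------------------------------------

\subsection{The Zaremba problem on compact and periodic manifolds}

Let $X$ be a connected, locally Lipschitz open subset of a smooth
Riemannian manifold. Assume that $X$ is invariant under a properly
discontinuous group of isometries, possibly trivial, which acts on
$\overline X$ with compact quotient. Let $Y\subset\partial X$ be
non-empty, relatively open and invariant. We take the Neumann form on
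$\Sob^1(X)$, $\GS=\Lt(Y)$ and $\Gamma u=u|_Y$. Then $\HD$ is a Zaremba
Laplacian, and the pair is in general not elliptically
regular~\cite[Sec.~6.6]{P}.

\begin{proposition}
  \label{prp:periodic}
  For this pair, $\hid=\emptyset$. Hence $\Lambda(\lambda)$ is
  self-adjoint and the spectral relations hold at every $\lambda\in\R$.
\end{proposition}

\begin{proof}
  Choose a compact set $K\subset\overline X$ whose translates cover
  $\overline X$, and a relatively compact open neighbourhood $K'$ of $K$
  such that $K'\cap X$ is connected. Then $K$ meets $Y$, and the
  translates of $K'$ have bounded overlap.

  Suppose that~\eqref{eq:hidden} holds, and choose $f_n$ and $t_n$ as in
  Step~1 of Proposition~\ref{prp:limit}. Summing over the group, we find
  $c>0$ and group elements $\gamma_n$ with
  \begin{equation*}
    \int_{X\cap\gamma_nK}|u_n|^2>c\Bigl(\int_{X\cap\gamma_nK'}
    \bigl(e(u_n)+t_ne(f_n)\bigr)+t_n\int_{Y\cap\gamma_nK'}|u_n|^2\Bigr).
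  \end{equation*}
  Translate back and normalise the left hand side to $1$. A subsequence
  converges weakly in $\Sob^1(X\cap K')$ and strongly in $\Lt(X\cap K)$.
  Its limit $u\ne0$ solves $-\Delta u=\lambda u$ in $X\cap K'$, with
  zero Dirichlet and Neumann data on $Y\cap K'$. The extension of $u$ by
  zero across $Y\cap K'$ is still a solution. By unique
  continuation~\cite{Ar}, a solution on a connected open set which
  vanishes on a non-empty open subset is zero. So $u=0$, a
  contradiction.
\end{proof}

\subsection{A perforated space}

The following variant of the ``crushed ice'' of Rauch and
Taylor~\cite{RT} shows that Theorem~\ref{thm:euclid} goes beyond the
abstract results even outside the Dirichlet spectrum.

\begin{example}
  \label{ex:ice}
  Divide each cube $Q_j\subset\R^3$ into cubes of side
  $\ell=(2+|j_1|+|j_2|+|j_3|)^{-1}$. Remove from each small cube the
  concentric closed ball of radius $r=\ell^2/4$, and let $X$ be what
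  remains of $\R^3$. Along a ray from the centre of a ball,
  \begin{equation*}
    |u(t\omega)-u(r\omega)|^2\le
    \frac1r\int_r^t|\nabla u(\tau\omega)|^2\tau^2\dd\tau
    \qquad(|\omega|=1,\ t>r).
  \end{equation*}
  Integrating over a perforated cube, we obtain on this cube
  \begin{equation*}
    \|\Gamma u\|^2\le C\bigl(r\|\nabla u\|^2+r^2\ell^{-3}\|u\|^2\bigr),
    \qquad
    \|u\|^2\le C\ell^3r^{-1}\|\nabla u\|^2\quad\text{if }\Gamma u=0 .
  \end{equation*}
  So $X$ is admissible, and $\HD$ has compact resolvent because
  $\ell^3/r=4\ell\to0$ at infinity. Since $\mu(Q_j)\to0$ and
  $|Q_j\setminus X|\to0$, every sequence tending to infinity is
  transparent with $\mu_\infty=0$.

  Hence $\hid=[0,\infty)\not\subset\sigma(\HD)$. The convergence in
  Theorem~\ref{thm:abstract}~(iii) fails, and the pair is not
  elliptically regular. Nevertheless, the spectral relations hold at
  every $\lambda$. By Proposition~\ref{prp:decay}, the
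  Dirichlet-to-Neumann \emph{operator} at a point
  $\lambda\in(0,\infty)\setminus\sigma(\HD)$ has spectrum $\C$.
\end{example}

\subsection{Examples violating the spectral relation}

\begin{example}[The point $\lambda=0$ in dimension $d\ge5$]
  \label{ex:ball}
  Let $X=\{|x|>1\}$, and expand $g\in\GS$ into spherical harmonics $g_k$
  of degree $k\ge0$. The function
  \begin{equation*}
    u(x)=\sum_k\frac{|x|^{2-d-k}}{k+d-2}\,g_k(x/|x|)
  \end{equation*}
  is harmonic with $\partial_\nu u=g$, and
  \begin{equation*}
    \|u\|_1^2=\sum_k\Bigl(\frac1{k+d-2}
    +\frac1{(k+d-2)^2(2k+d-4)}\Bigr)\|g_k\|^2<\infty .
  \end{equation*}
  So the symmetric relation $\Lambda(0)$ is surjective, and
  $0\notin\sigma(\Lambda(0))$. But $0\in\sigma(H)$.
\end{example}

\begin{example}[A positive energy on a surface]
  \label{ex:surface}
  We adapt the construction of von Neumann and Wigner~\cite{vNW}. For
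  $t\ge0$ let $\kappa=2/(t+2)$ and $c=1-\kappa\sin t\cos t\ge1/2$, and
  set
  \begin{equation*}
    \alpha(t)=\exp\Bigl(-\int_0^t\kappa\cos^2\Bigr),\qquad
    r(t)=\frac{r_0}{\alpha(t)c(t)}
    \exp\Bigl(-\int_0^t\frac{\kappa\sin^2}{c}\Bigr).
  \end{equation*}
  Since $\log(rc/r_0)=\int_0^t(\kappa(\tau)\cos2\tau+O(\kappa^2))\dd\tau$,
  the function $r$ has a positive limit at infinity. Choose $r_0>0$ so
  small that $r\le1/2$. Let $X=[0,\infty)\times\R/2\pi\Z$ carry the
  metric $\mathrm dt^2+r(t)^2\mathrm d\vartheta^2$. The boundary is
  smooth and compact, so the associated boundary pair is elliptically
  regular. As $r'/r\to0$, cut-offs of $\e^{\im t}$ show that
  $1\in\sigma(H)$.

  The function $u=\alpha\sin t$ satisfies $u'=\alpha c\cos t$ and
  $(ru')'=-ru$, that is, $-\Delta u=u$. It lies in $\Sob^1(X)$ because
  $\alpha=O(1/t)$, and $u'(0)=1$. So $\ran\Lambda(1)$ contains the
  constants. On functions $v$ with zero mean in $\vartheta$ we have
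  $\qf h(v)\ge4\|v\|^2$, so by the Lax--Milgram lemma $\ran\Lambda(1)$
  also contains all data with zero mean. Thus $\Lambda(1)$ is
  surjective, and $0\notin\sigma(\Lambda(1))$ although $1\in\sigma(H)$.
\end{example}

\end{document}
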